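# Every semi-Hamiltonian system is Hamiltonian: a proof of Ferapontov's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferapontov conjectured in 1991 that every semi-Hamiltonian system of hydrodynamic type is Hamiltonian with respect to a weakly nonlocal Poisson bracket, possibly with infinitely many nonlocal terms. We prove the conjecture for smooth systems with any number of components and for every Tsarev metric, with convergent series. We classify all such brackets and show that a single Lenard–Magri chain spans a dense subspace of the commuting flows. Locally, all nonlocal terms can be given the same sign. Hence every Riemannian metric of diagonal curvature is locally induced on a submanifold of Hilbert space with flat normal bundle. An example shows that finitely many nonlocal terms do not suffice.

## 1. The problem and the results

Let $U=I_1\times\dots\times I_n$, $n\ge2$, be a product of open intervals containing $0$. All functions are $C^\infty$, and there is no summation convention. Consider a system
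$$u^i_t=v^i(u)\,u^i_x,\qquad v^i\ne v^j\ \text{ on } U\ \text{ for } i\neq j. \tag{1}$$
Put $a_{ij}=\partial_jv^i/(v^j-v^i)$. The system is *semi-Hamiltonian* if $\partial_ka_{ij}=\partial_ja_{ik}$ for distinct $i,j,k$. These are the systems integrable by Tsarev's generalized hodograph method [T1]. Their *commuting flows* $u^i_\tau=w^i(u)u^i_x$ and their *Tsarev metrics* $g=\sum g_{ii}(du^i)^2$, of any signature, are defined by
$$\partial_jw^i=a_{ij}(w^j-w^i),\qquad \partial_jg_{ii}=2a_{ij}g_{ii}\qquad(i\ne j).$$

For a compact box $Q$, let $\|f\|_{k,Q}$ be the maximum of $\sup_Q|\partial^\gamma f|$ over multi-indices $\gamma$ with *each entry* at most $k$. A countable family $(f_\alpha)$ is *square-summable* if $\sum_\alpha\|f_\alpha\|_{k,Q}^2<\infty$ for all $k$ and $Q$. A series of products of two such families converges absolutely, with all derivatives, on compact sets.

**Definition.** A *Ferapontov structure* consists of a pseudo-Riemannian metric $g=\langle\cdot,\cdot\rangle$, signs $\epsilon_\alpha=\pm1$, and a square-summable family of commuting self-adjoint $(1,1)$-tensors $W_\alpha$ satisfying the Codazzi and Gauss equations
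$$(\nabla_XW_\alpha)Y=(\nabla_YW_\alpha)X,$$
$$R(X,Y)Z=\sum_\alpha\epsilon_\alpha\big(\langle W_\alpha Y,Z\rangle W_\alpha X-\langle W_\alpha X,Z\rangle W_\alpha Y\big).$$
Its operator is
$$P^{ij}=g^{ij}\partial_x-\sum_{k,l}g^{il}\Gamma^j_{lk}u^k_x+\sum_\alpha\epsilon_\alpha(W_\alpha u_x)^i\,\partial_x^{-1}\,(W_\alpha u_x)^j. \tag{2}$$
A system $u_t=V(u)u_x$ is *Hamiltonian* for this structure if there are a function $h$ and a square-summable family $(f_\alpha)$ with
$$df_\alpha=dh\circ W_\alpha,\qquad V=\nabla\operatorname{grad}h+\sum_\alpha\epsilon_\alpha f_\alpha W_\alpha. \tag{3}$$
This is the usual meaning of $u_t=P\,\delta\!\int h\,dx$. We call $h$ *normalized* if $h$, $dh$ and all $f_\alpha$ vanish at $0$.

### Previous work

Flat metrics give the local brackets of Dubrovin and Novikov [DN]. Tsarev [T1] proved that a system (1) that is Hamiltonian for such a bracket is semi-Hamiltonian. This implication extends to nonlocal brackets and to a class of non-diagonalizable systems; see [AL].

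The converse fails for local brackets, since a flat Tsarev metric need not exist. Following the constant curvature case [MF], Ferapontov [F] introduced the operators (2) and conjectured that they restore the converse. In its strong form, the conjecture says that the sectional curvatures $K_{ij}$ of the coordinate planes of *every* Tsarev metric have an expansion in commuting flows:
$$K_{ij}=\sum_\alpha\epsilon_\alpha w^i_\alpha w^j_\alpha\qquad(i\ne j). \tag{4}$$

The existence of a nonlocal Hamiltonian structure was reported as a private communication in [T2]. Bogdanov and Ferapontov [BF] gave a general construction in terms of *formal* Baker–Akhiezer functions. Actual expansions were found for special classes, including linearly degenerate systems [FP] and reductions of the Benney system [GLR1]. The later literature continues to state the general assertion as a conjecture [L, GLR1, B, LPG].

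For particular systems, Hamiltonian operators are usually found by an ansatz. For example, Opanasenko, Bihlo, Popovych and Sergyeyev [OBPS] found a compatible family for a drift flux model, depending on one arbitrary function.

### New results

In Theorems A–D the system (1) is semi-Hamiltonian.

**Theorem A (Ferapontov's conjecture).** For every Tsarev metric $g$ there are signs $\epsilon_\alpha$ and a square-summable family of commuting flows $w_\alpha$ such that (4) holds on all of $U$. With $W_\alpha=\operatorname{diag}(w^i_\alpha)$, these data form a Ferapontov structure, and (2) defines a Poisson bracket. The system (1) and each of its commuting flows is Hamiltonian for this structure, with a unique normalized $h$.

**Theorem B (classification).** The operators of the Ferapontov structures for which (1) is Hamiltonian are in bijection with the tuples $(\varphi_i,N_i)_{i=1}^n$, where $\varphi_i$ is a nowhere vanishing function on $I_i$ and $N_i$ is a symmetric function on $I_i\times I_i$.

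The parametrization extends to a linear map $(\varphi,N)\mapsto P_{\varphi,N}$, defined for arbitrary $\varphi_i$, all of whose values define Poisson brackets. In particular, any two of these operators are compatible.

**Theorem C (completeness of a Lenard–Magri chain).** If $U$ is bounded, there are two Ferapontov operators $P_0,P_1$ as in Theorem B such that the recursion
$$P_0\,\delta\!\int h_0\,dx=u_x,\qquad P_0\,\delta\!\int h_{m+1}\,dx=P_1\,\delta\!\int h_m\,dx$$
has a solution in normalized Hamiltonians $h_m$. The flows $P_0\,\delta\!\int h_m\,dx$ span a $C^\infty$-dense subspace of the space of all commuting flows.

**Theorem D (one sign suffices).** There is an open box $U'\ni0$, depending only on the system, with the following property. For every Tsarev metric and either sign $\epsilon$, Theorem A holds on $U'$ with all $\epsilon_\alpha=\epsilon$.

**Corollary E.**

1. A diagonal Riemannian metric satisfies $R(\partial_i,\partial_j)\partial_k=0$ for all distinct $i,j,k$ if and only if it is locally induced by an embedding into Hilbert space with flat normal bundle for which the coordinate lines are curvature lines.
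2. Every semi-Hamiltonian system is locally the restriction, to an $n$-dimensional submanifold of Hilbert space, of a system $\mathbf r_t=(\operatorname{grad}\mathcal H(\mathbf r))_x$.

**Proposition F (infinite sums are necessary).** Let $v^1=u^1$, $v^2=1+2u^1+u^2$, and $v^k=k+u^k$ for $3\le k\le n$. This semi-Hamiltonian system is not Hamiltonian, on any box around $0$, for any Ferapontov structure with finitely many $W_\alpha$.

**Idea of the proof.** Equation (4) is quadratic in the flows but linear in the two-point kernel $\sum\epsilon_\alpha w_\alpha^i(u)w^j_\alpha(u')$. This kernel is determined by its values on pairs of coordinate axes. By the Bianchi identity, the curvature is determined by its values on the coordinate planes. Matching the two sets of data gives one Volterra equation of the second kind on each plane.

## 2. Reduction to a linear system

Until further notice, (1) is semi-Hamiltonian. The formulas in this section are classical [D, T1].

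Equality of the mixed derivatives of $v^i$ gives
$$\partial_ka_{ij}=a_{ij}a_{jk}+a_{ik}a_{kj}-a_{ij}a_{ik}.$$
Let $H_i>0$ solve $\partial_j\log H_i=a_{ij}$ for $j\neq i$, with $H_i=1$ on the $i$-th axis. The Tsarev metrics are exactly the metrics $g_\varphi$ with
$$g^{ii}=\varphi_i(u^i)H_i^{-2},\qquad \varphi_i\ \text{nowhere zero}.$$
The rotation coefficients $\beta_{ij}=\partial_iH_j/H_i$, $i\ne j$, satisfy
$$\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}\qquad(i,j,k\text{ distinct}). \tag{5}$$
A tensor $\operatorname{diag}(w^i)$ satisfies the Codazzi equation for $g_\varphi$ exactly when $w$ is a commuting flow. Equivalently, $\psi_i=H_iw^i$ solves
$$\partial_j\psi_i=\beta_{ji}\psi_j\qquad(i\ne j). \tag{6}$$
A *signed family* will mean a square-summable family $(\psi^\alpha)$ of solutions of (6), together with signs $\epsilon_\alpha$.

Let $\mathcal B$ be the space of arrays of functions $B_{ij}=B_{ji}$, $i\ne j$, satisfying
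$$\partial_kB_{ij}=\beta_{ki}B_{kj}+\beta_{kj}B_{ik}\qquad(i,j,k\text{ distinct}). \tag{7}$$
By (6), the array $\sum_\alpha\epsilon_\alpha\psi^\alpha_i\psi^\alpha_j$ belongs to $\mathcal B$ for every signed family. For arbitrary functions $\varphi_i(u^i)$, put
$$-B^\varphi_{ij}=\varphi_i\partial_i\beta_{ij}+\tfrac12\varphi_i'\beta_{ij}+\varphi_j\partial_j\beta_{ji}+\tfrac12\varphi_j'\beta_{ji}+\sum_{l\ne i,j}\varphi_l\beta_{li}\beta_{lj}.$$

**Lemma 1.** We have $B^\varphi\in\mathcal B$. If the $\varphi_i$ vanish nowhere, then $K_{ij}=B^\varphi_{ij}/(H_iH_j)$. In that case a signed family defines a Ferapontov structure with metric $g_\varphi$ if and only if
$$\sum_\alpha\epsilon_\alpha\psi_i^\alpha\psi_j^\alpha=B^\varphi_{ij}\qquad(i\ne j).$$

*Proof.* Differentiate $B^\varphi_{ij}$ with respect to $u^k$, using (5) and its consequence
$$\partial_k\partial_i\beta_{ij}=\beta_{kj}\partial_i\beta_{ik}+\beta_{ki}\beta_{ik}\beta_{ij}.$$
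The terms group into $\beta_{kj}B^\varphi_{ik}+\beta_{ki}B^\varphi_{kj}$, which is (7).

In the frame $E_i=H_i^{-1}\partial_i$ we have $\langle E_i,E_i\rangle=1/\varphi_i$ and
$$\nabla_jE_i=\beta_{ij}E_j\quad(j\ne i),\qquad \nabla_iE_i=-\frac{\varphi_i'}{2\varphi_i}E_i-\sum_{l\ne i}\frac{\varphi_l}{\varphi_i}\beta_{li}E_l. \tag{8}$$
For distinct $i,j,k$ this gives
$$R(\partial_i,\partial_j)E_k=(\partial_i\beta_{kj}-\beta_{ki}\beta_{ij})E_j-(\partial_j\beta_{ki}-\beta_{kj}\beta_{ji})E_i, \tag{9}$$
which vanishes by (5). By skew-symmetry, $R(\partial_i,\partial_j)E_j$ is then a multiple of $E_i$. Computing the coefficient from (8) gives
$$R(\partial_i,\partial_j)E_j=\varphi_j^{-1}B^\varphi_{ij}E_i.$$
On these two triples of arguments, the right side of the Gauss equation equals $0$ and $\varphi_j^{-1}\sum\epsilon_\alpha\psi_i^\alpha\psi_j^\alpha E_i$, respectively. ∎

## 3. Volterra equations

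A *Volterra operator* on a box containing $0$ is a finite sum of operators
$$f\mapsto\int_0^{u^{k_1}}\!\!\cdots\int_0^{u^{k_r}}\kappa(u,\sigma)f(u_\sigma)\,d\sigma,\qquad r\ge1.$$
Here $f$ is vector-valued, $\kappa$ is a smooth matrix, and the indices $k_a$ are distinct. The point $u_\sigma$ is obtained from $u$ by replacing each $u^{k_a}$ by $\sigma_a$, and a fixed (possibly empty) set of other coordinates by $0$.

**Lemma 2.** If $\mathcal V$ is a Volterra operator, then $1+\mathcal V$ is bijective on smooth functions. For each compact box $Q\ni0$ and each $k$,
$$\|(1+\mathcal V)^{-1}f\|_{k,Q}\le A\|f\|_{k,Q}.$$
The constant $A$ depends on the kernels only through upper bounds for finitely many of their derivatives.

*Proof.* For $L\ge1$ use the equivalent norm
$$\max_{\gamma_a\le k}\ \sup_Q\ L^{-|\gamma|}e^{-L\sum_a|u^a|}\,|\partial^\gamma f(u)|.$$
Each term of $\partial^\gamma\mathcal Vf$ involves a derivative $\partial^{\gamma'}f$ that occurs in this norm, with $|\gamma'|\le|\gamma|$. It is evaluated at points where $\sum|u^a|$ is no larger than at $u$.

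In each term, either an integration remains or $|\gamma'|<|\gamma|$. Both cases gain a factor $1/L$, the first because $|\int_0^se^{L|\sigma|}d\sigma|\le e^{L|s|}/L$. So $\mathcal V$ has norm at most $1/2$ for large $L$. The Neumann series therefore converges for every $k$ and $Q$. ∎

The *axis data* of a solution of (6) are the functions $y_i(s)=\psi_i(s\mathbf e_i)$. Part (a) of the next lemma is Darboux's theorem [D], in the global form that we need.

**Lemma 3.**

(a) Arbitrary axis data $y_i\in C^\infty(I_i)$ determine a unique solution of (6) on $U$. It depends continuously on the data in the $C^\infty$ topology.

(b) If $B\in\mathcal B$ and each $B_{ij}$ vanishes on the $(u^i,u^j)$ coordinate plane, then $B=0$.

*Proof.* Fix a set $J$ of indices. For $j\in J$, let $u_{j,\sigma}$ be $u$ with $u^j$ replaced by $\sigma$ and with $u^l$ replaced by $0$ for $l\in J$, $l>j$. For $\omega=(\omega_j)_{j\in J}$ put
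$$\mathcal I_J\omega=\sum_{j\in J}\int_0^{u^j}\omega_j(u_{j,\sigma})\,d\sigma.$$
Then $f=f|_{u^J=0}+\mathcal I_J\big((\partial_jf)_j\big)$ for every $f$, and
$$\partial_j\mathcal I_J\omega-\omega_j=\sum_{k\in J,\,k>j}\int_0^{u^k}(\partial_j\omega_k-\partial_k\omega_j)(u_{k,\sigma})\,d\sigma. \tag{10}$$

(a) A solution must satisfy $\psi_i=y_i(u^i)+\mathcal I_J\big((\beta_{ji}\psi_j)_j\big)$ with $J=\{j:j\ne i\}$. By Lemma 2 this system has a unique solution, depending continuously on $y$. Put $\Delta_{ij}=\partial_j\psi_i-\beta_{ji}\psi_j$. By (5),
$$\partial_j(\beta_{ki}\psi_k)-\partial_k(\beta_{ji}\psi_j)=\beta_{ki}\Delta_{kj}-\beta_{ji}\Delta_{jk}.$$
Thus (10) is a homogeneous Volterra system for $\Delta$, and $\Delta=0$.

(b) Integrating (7) with $J=\{k:k\ne i,j\}$ gives a homogeneous Volterra system for $B$. ∎

We also need Riemann's representation of solutions on a coordinate plane. Fix $i<j$, write $s=u^i$ and $t=u^j$, and set the other coordinates to zero. Define $\kappa_1,\kappa_2$ by
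$$\kappa_1(s,t,\sigma)=\int_0^t\beta_{ji}(s,t')\kappa_2(s,t',\sigma)\,dt',$$
$$\kappa_2(s,t,\sigma)=\beta_{ij}(\sigma,t)+\int_\sigma^s\beta_{ij}(s',t)\kappa_1(s',t,\sigma)\,ds'.$$
The proof of Lemma 2, with weight $e^{-L(|s-\sigma|+|t|)}$, gives a unique smooth solution and the same type of estimate. In the same way define
$$\lambda_2(s,t,\tau)=\int_0^s\beta_{ij}(s',t)\lambda_1(s',t,\tau)\,ds',$$
$$\lambda_1(s,t,\tau)=\beta_{ji}(s,\tau)+\int_\tau^t\beta_{ji}(s,t')\lambda_2(s,t',\tau)\,dt'.$$
Put
$$S_ay=\int_0^s\kappa_a(s,t,\sigma)y(\sigma)\,d\sigma,\qquad T_ay=\int_0^t\lambda_a(s,t,\tau)y(\tau)\,d\tau.$$
Then every solution of (6) satisfies, on this plane,
$$\psi_i=y_i(s)+S_1y_i+T_1y_j,\qquad \psi_j=y_j(t)+S_2y_i+T_2y_j. \tag{11}$$
Indeed, the right sides solve $\partial_t\psi_i=\beta_{ji}\psi_j$ and $\partial_s\psi_j=\beta_{ij}\psi_i$, and they have the correct axis data. Lemma 3(a) with $n=2$ gives (11).

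## 4. The expansion theorem

The *kernel* and the *axis kernel* of a signed family are
$$C_{ij}(u,u')=\sum_\alpha\epsilon_\alpha\psi^\alpha_i(u)\psi^\alpha_j(u'),\qquad c_{ij}(s,t)=\sum_\alpha\epsilon_\alpha y_i^\alpha(s)y_j^\alpha(t).$$
Here $i=j$ is allowed. The kernel solves (6) in each of its two arguments. By Lemma 3(a), applied twice, $c$ determines $C$.

The next lemma is a form of the Schwartz kernel theorem.

**Lemma 4.** Every array $c_{ij}\in C^\infty(I_i\times I_j)$ with $c_{ij}(s,t)=c_{ji}(t,s)$ is the axis kernel of a signed family.

*Proof.* Regard $c$ as a symmetric function on $\Sigma\times\Sigma$, where $\Sigma$ is the disjoint union of the $I_i$. Choose a partition of unity $(\chi_a)_{a\ge1}$ on $\Sigma$ and cutoffs $\tilde\chi_a$ with $\tilde\chi_a\chi_a=\chi_a$. We take the supports of the $\tilde\chi_a$ to be a locally finite family of compact intervals.

Expand $\chi_a(s)\chi_b(t)c(s,t)$ in a real double Fourier series on a rectangle containing $\operatorname{supp}\tilde\chi_a\times\operatorname{supp}\tilde\chi_b$, and multiply by $\tilde\chi_a(s)\tilde\chi_b(t)$. The coefficients decay faster than any power. Assign the square root of the modulus of each coefficient to each of the two factors. This gives
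$$\chi_a(s)\chi_b(t)c(s,t)=\sum_m p_{abm}(s)\,q_{abm}(t).$$
The two families are square-summable in $m$, and they are supported in $\operatorname{supp}\tilde\chi_a$ and $\operatorname{supp}\tilde\chi_b$, respectively.

For each pair $(a,b)$, multiply one family by a constant and divide the other by it, so that
$$\sum_m\|p_{abm}\|_{C^b}^2\le2^{-b}\ \text{ if }a\le b,\qquad \sum_m\|q_{abm}\|^2_{C^a}\le2^{-a}\ \text{ if }a>b.$$
A compact set meets only finitely many of the supports. Hence both families are square-summable over all $(a,b,m)$. Since $c$ is symmetric,
$$c=\sum_{a,b,m}\Big[\Big(\frac{p_{abm}+q_{abm}}2\Big)^{\otimes2}-\Big(\frac{p_{abm}-q_{abm}}2\Big)^{\otimes2}\Big].$$
Take the functions $(p_{abm}\pm q_{abm})/2$ as axis data. The corresponding solutions are square-summable by the continuity in Lemma 3(a). ∎

**Theorem 5.** Let $B\in\mathcal B$, and let $D_i\in C^\infty(I_i\times I_i)$ be arbitrary symmetric functions. There is a signed family on $U$ with
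$$\sum_\alpha\epsilon_\alpha\psi^\alpha_i\psi_j^\alpha=B_{ij}\quad(i\ne j),\qquad c_{ii}=D_i.$$
Its kernel $C$ is uniquely determined by $(B,D)$ and depends linearly on $(B,D)$.

*Proof.* Take any signed family and fix $i<j$. By (11), on the $(u^i,u^j)$-plane each member satisfies
$$\begin{aligned}\psi_i\psi_j={}&(y_i(s)+S_1y_i)(y_j(t)+T_2y_j)+(S_2y_i)(T_1y_j)\\&+(y_i(s)+S_1y_i)\,S_2y_i+(y_j(t)+T_2y_j)\,T_1y_j.\end{aligned} \tag{12}$$
Summing with signs gives
$$\sum_\alpha\epsilon_\alpha\psi_i^\alpha\psi_j^\alpha=(1+\mathcal V_{ij})c_{ij}+\mathcal L_{ij}(c_{ii},c_{jj}).$$
Suppressing the arguments $(s,t)$ of the kernels, the two operators are
$$\begin{aligned}\mathcal V_{ij}c={}&\int_0^s\kappa_1(\sigma)c(\sigma,t)\,d\sigma+\int_0^t\lambda_2(\tau)c(s,\tau)\,d\tau\\&+\int_0^s\!\!\int_0^t\big(\kappa_1(\sigma)\lambda_2(\tau)+\kappa_2(\sigma)\lambda_1(\tau)\big)c(\sigma,\tau)\,d\tau\,d\sigma\end{aligned}$$
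and
$$\begin{aligned}\mathcal L_{ij}(D,\tilde D)={}&\int_0^s\kappa_2(\sigma)\Big(D(s,\sigma)+\int_0^s\kappa_1(\sigma')D(\sigma',\sigma)\,d\sigma'\Big)d\sigma\\&+\int_0^t\lambda_1(\tau)\Big(\tilde D(t,\tau)+\int_0^t\lambda_2(\tau')\tilde D(\tau',\tau)\,d\tau'\Big)d\tau.\end{aligned}$$

Both $B$ and $\sum\epsilon_\alpha\psi^\alpha_i\psi^\alpha_j$ belong to $\mathcal B$. By Lemma 3(b), they agree on $U$ if and only if
$$(1+\mathcal V_{ij})c_{ij}=B_{ij}(s\mathbf e_i+t\mathbf e_j)-\mathcal L_{ij}(c_{ii},c_{jj})\qquad\text{for all }i<j. \tag{13}$$

Each $\mathcal V_{ij}$ is a Volterra operator. So, with $c_{ii}=D_i$, equation (13) has a unique smooth solution $c_{ij}$, which is linear in $(B,D)$. Put $c_{ji}(t,s)=c_{ij}(s,t)$ and apply Lemma 4. Uniqueness and linearity of $C$ follow because $c$ determines $C$ linearly. ∎

## 5. The Jacobi identity

For finitely many $W_\alpha$, the operator (2) is Hamiltonian by [F]. We give a direct proof that also covers infinite families. Following [MN], we use loops with a fixed base point and the skew-symmetric operator $\partial_x^{-1}=\frac12\big(\int_{-\infty}^x-\int_x^\infty\big)$.

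Let $\mathcal M$ be the set of smooth compactly supported maps $u:\mathbb R\to U$. A *smooth variation* is a smooth map $(x,\tau)\mapsto u(x,\tau)\in\mathbb R^n$, with finitely many parameters $\tau$, whose support in $x$ is locally uniformly bounded.

Let $\mathcal F$ be the algebra of functions $F$ on $\mathcal M$ that have a variational derivative $\delta F:\mathcal M\to C_c^\infty(\mathbb R,\mathbb R^n)$ with two properties:

- $\delta F$ takes smooth variations to smooth variations;
- $\partial_\tau F=\int\delta F\cdot\partial_\tau u\,dx$ along smooth variations in $\mathcal M$.

This algebra contains the local functionals whose densities have compact support in $x$. It also contains $\int h(u)\,dx$ whenever $h$ and $dh$ vanish at $0$.

**Proposition 6.** For every Ferapontov structure, $\{F,G\}=\int\delta F\cdot P\,\delta G\,dx$ makes $\mathcal F$ a Poisson algebra. If $h$ is normalized and satisfies (3), then $P\,\delta\!\int h\,dx=Vu_x$ on $\mathcal M$.

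*Proof.* Use $g$ to identify covectors with vectors along $u$, and write $(\xi,\eta)=\int\langle\xi,\eta\rangle dx$. Put
$$\Phi_\alpha(\xi)=\partial_x^{-1}\langle W_\alpha u_x,\xi\rangle,\qquad M_\xi=\sum_\alpha\epsilon_\alpha\Phi_\alpha(\xi)W_\alpha.$$
Then $P\xi=\nabla_x\xi+M_\xi u_x$. This operator is skew and preserves compact support. The $M_\xi$ are self-adjoint and commute with each other. Square-summability justifies all termwise operations below.

The last assertion of the proposition holds because $\Phi_\alpha(\operatorname{grad}h)=f_\alpha(u(x))$. The Leibniz rule is clear.

Let $\xi,\eta$ be the gradients of $F,G$. For compactly supported $Y$ put $\mathsf H_FY=\nabla_\tau\xi[u+\tau Y]|_{\tau=0}$. Let $u(\tau)$ be a variation with velocity $Z$. Equality of the mixed derivatives of $F(u(\tau)+\tau'Y)$ gives
$$(\nabla_\tau\xi,Y)=(\mathsf H_FY,Z).$$
In particular, $\mathsf H_F$ is symmetric.

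The Codazzi equation gives $\nabla_\tau(W_\alpha u_x)=\nabla_x(W_\alpha Z)$. Therefore
$$\begin{aligned}\partial_\tau\{F,G\}={}&(\mathsf H_FP\eta-\mathsf H_GP\xi,Z)+(\xi,R(Z,u_x)\eta)\\&+\sum_\alpha\epsilon_\alpha\big(\nabla_x(W_\alpha Z),\ \Phi_\alpha(\eta)\xi-\Phi_\alpha(\xi)\eta\big).\end{aligned}$$
Integrate the last sum by parts. By the Gauss equation, the terms in which $\Phi_\alpha$ is differentiated cancel the curvature term. The remaining terms give
$$(M_\xi\nabla_x\eta-M_\eta\nabla_x\xi,Z)=(M_\xi P\eta-M_\eta P\xi,Z),$$
where we used $[M_\xi,M_\eta]=0$.

Hence $\{F,G\}$ belongs to $\mathcal F$, with gradient $\mathsf S_FP\eta-\mathsf S_GP\xi$. Here $\mathsf S_F=\mathsf H_F+M_\xi$ and $\mathsf S_G=\mathsf H_G+M_\eta$ are symmetric. For a third functional $J$ with gradient $\zeta$,
$$\{\{F,G\},J\}=(\mathsf S_FP\eta,P\zeta)-(\mathsf S_GP\zeta,P\xi).$$
The cyclic sum of this expression is zero. ∎

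## 6. Proofs of Theorems A, B and C

The first lemma is the known direction of the equivalence. It does not assume that (1) is semi-Hamiltonian.

**Lemma 7.** Every tensor $V$ of the form (3) satisfies the Codazzi equation. If (1) is Hamiltonian for a Ferapontov structure, then (1) is semi-Hamiltonian, $g$ is a Tsarev metric, and every $W_\alpha$ is a diagonal commuting flow.

*Proof.* By (3) and the Codazzi equations for the $W_\alpha$,
$$(\nabla_XV)Y-(\nabla_YV)X=R(X,Y)\operatorname{grad}h+\sum_\alpha\epsilon_\alpha\big(df_\alpha(X)W_\alpha Y-df_\alpha(Y)W_\alpha X\big).$$
This vanishes by the Gauss equation.

Now let $V=\operatorname{diag}(v^i)$. It is self-adjoint with distinct eigenvalues, so $g$ is diagonal. The Codazzi equation for $V$ gives $\partial_jg_{ii}=2a_{ij}g_{ii}$, which implies $\partial_ka_{ij}=\partial_ja_{ik}$.

Closedness of $dh\circ W_\alpha$ says that $W_\alpha$ commutes with $\nabla\operatorname{grad}h$. So $W_\alpha$ commutes with $V$ and is diagonal. Its Codazzi equation then makes it a commuting flow. ∎

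Given a structure with metric $g_\varphi$ defined by a signed family, put
$$N_i(s,\sigma)=c_{ii}(s,\sigma)+\sum_{l\ne i}\varphi_l(0)\,\beta_{li}(s\mathbf e_i)\,\beta_{li}(\sigma\mathbf e_i). \tag{14}$$

**Lemma 8.** For such a structure, the normalized Hamiltonians of commuting flows are exactly the functions $h$ with $h(0)=0$ and $dh=\sum H_i\theta_i\,du^i$, where
$$\partial_j\theta_i=\beta_{ij}\theta_j\quad(i\neq j),\qquad\theta(0)=0. \tag{15}$$
With $\vartheta_i(s)=\theta_i(s\mathbf e_i)$, the flow $w$ generated by $h$ has axis data
$$w^i(s\mathbf e_i)=\varphi_i\vartheta_i'+\tfrac12\varphi_i'\vartheta_i+\int_0^sN_i(s,\sigma)\vartheta_i(\sigma)\,d\sigma. \tag{16}$$
Every commuting flow has exactly one normalized Hamiltonian.

*Proof.* Write $\theta_i=\partial_ih/H_i$. Then $\operatorname{grad}h=\sum\varphi_l\theta_lE_l$, and (8) gives
$$\nabla_i\operatorname{grad}h=\Big(\varphi_i\partial_i\theta_i+\tfrac12\varphi_i'\theta_i+\sum_{l\ne i}\varphi_l\beta_{li}\theta_l\Big)E_i+\sum_{l\ne i}\varphi_l(\partial_i\theta_l-\beta_{li}\theta_i)E_l.$$
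So (15) is necessary for a normalized $h$ to give a diagonal $V$ in (3).

Conversely, let $\theta$ solve (15). For every solution $\psi$ of (6), the form $\sum\psi_i\theta_i\,du^i$ is closed. Taking $\psi=H$ and $\psi=\psi^\alpha$ gives primitives $h$ and $f_\alpha$ that vanish at $0$, and $(f_\alpha)$ is square-summable. The resulting $V$ is diagonal, and it is a commuting flow by Lemma 7.

On the $i$-th axis we have
$$H_i=1,\qquad \theta_l=\int_0^s\beta_{li}\vartheta_i\,d\sigma\quad(l\ne i),\qquad f_\alpha=\int_0^sy_i^\alpha\vartheta_i\,d\sigma.$$
Substituting these into (3) gives (16).

Given $w$, divide (16) by $\varphi_i$ and integrate from $0$. By Lemma 2 there is a unique solution $\vartheta_i$ with $\vartheta_i(0)=0$. The transposed coefficients $\beta_{ji}$ also satisfy (5), so Lemma 3(a) extends these data to a unique solution of (15). Its flow has the same axis data as $w$, and hence equals $w$. ∎

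**Proof of Theorem A.** Write $g=g_\varphi$. Apply Theorem 5 with $B=B^\varphi$ and any $D_i$, and put $w_\alpha^i=\psi^\alpha_i/H_i$. Lemma 1 gives (4) and a Ferapontov structure. Proposition 6 gives the Poisson bracket, and Lemma 8 gives the Hamiltonians. ∎

**Proof of Theorem B.** By Lemma 7, every structure in question has a metric $g_\varphi$ and comes from a signed family. The local part of its operator has entries
$$g^{ii}\partial_x+\tfrac12(g^{ii})_x\quad(i=j),\qquad g^{jj}a_{ij}u^i_x-g^{ii}a_{ji}u^j_x\quad(i\ne j).$$
These are linear in $\varphi$. The nonlocal part has the integral kernel
$$\tfrac12\operatorname{sgn}(x-x')\,\frac{C_{ij}(u(x),u(x'))}{H_i(u(x))\,H_j(u(x'))}\,u^i_x(x)\,u^j_x(x').$$
Thus the operator and the pair $(\varphi,C)$ determine each other.

For arbitrary $(\varphi,N)$, define $c_{ii}$ by (14), and let $C$ be the kernel given by Theorem 5 with $B=B^\varphi$. The two displayed formulas then define $P_{\varphi,N}$, linearly in $(\varphi,N)$. Lemma 1, Theorem 5 and Lemma 8 show that for nowhere vanishing $\varphi_i$ this is the asserted bijection.

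The data with all $\varphi_i>0$ form a convex cone, and every $(\varphi,N)$ is a difference of two of its elements. So $\mathcal F$ is closed under all the brackets. The Jacobi expression is a quadratic form in $(\varphi,N)$ that vanishes on this cone, by Proposition 6. A quadratic form that vanishes at $p$, $q$ and $p+q$ also vanishes at $p-q$. Hence it vanishes identically. ∎

**Proof of Theorem C.** Choose constants $z_i$ so that the intervals $z_i+I_i$ have pairwise disjoint closures in $(0,\infty)$. Let $P_0$ have data $\varphi_i=1$, $N_i=0$. Let $P_1$ have data $\varphi_i(s)=z_i+s$, $N_i=0$.

The class of normalized Hamiltonians in Lemma 8 is the same for both operators, so the recursion is solvable. By (16), the $m$-th flow has axis data $(z_i+\mathcal S)^m1$, where
$$\mathcal Sy=sy+\tfrac12\int_0^sy\,d\sigma.$$
The operator
$$\mathcal Ty=(1+2s\partial_s)\,\frac2\pi\int_0^{\pi/2}y(s\sin^2\tau)\,d\tau$$
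is continuous on each $C^\infty(I_i)$. By Wallis' formula,
$$\mathcal Ts^m=\frac{(2m+1)!!}{(2m)!!}\,s^m=\mathcal S^m1.$$
The span of the chain therefore consists of the flows with axis data $\big(\mathcal T[p(z_i+\cdot)]\big)_i$, where $p$ is a polynomial.

The intervals $z_i+I_i$ are disjoint, so by the Weierstrass theorem the tuples $(p(z_i+\cdot))_i$ are dense in $\prod_iC^\infty(I_i)$. The operator $\mathcal T$ has dense range, since its range contains all polynomials. Lemma 3(a) completes the proof. ∎

**Remark 1.** Apply Theorem 5 with $B=0$ and $D_i(s,t)=\frac12(\varphi_i(s)+\varphi_i(t))$. By (6), $\partial_j\sum\epsilon_\alpha(\psi_i^\alpha)^2=0$ for $j\ne i$, so this sum equals $\varphi_i(u^i)$. Hence every Tsarev metric has an expansion
$$g^{ii}\delta^{ij}=\sum_\alpha\epsilon_\alpha w_\alpha^iw_\alpha^j.$$
These are the expansions on which the purely nonlocal formalism of [GLR2] rests.

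**Remark 2.** For the drift flux model of [OBPS], $H=(e^{-u^2/2},e^{u^1/2},e^{u^1-u^2})$. The flat metrics found there correspond to $\varphi=(-e^{-u^1},e^{u^2},\Theta(u^3))$. By Theorem B, the full compatible family depends on three functions of one variable and three symmetric functions of two variables.

## 7. Proofs of Theorem D and Corollary E

It suffices to find a box on which every $B\in\mathcal B$ has an expansion with all signs positive. Applying this to $\epsilon B^\varphi$ then gives Theorem D.

We will choose the free blocks $c_{ii}$ so that they dominate the blocks $c_{ij}$. This requires care, because $c_{ij}$ depends on $c_{ii}$ and $c_{jj}$ through (13), and because all blocks must be smooth.

**Step 1: estimates.** Replace $\beta(u)$, $\psi(u)$ and $B(u)$ by $\rho\beta(\rho u)$, $\psi(\rho u)$ and $B(\rho u)$. This preserves (5)–(7). For small $\rho>0$ the new box contains $[-4,4]^n$. The kernels $\kappa_a,\lambda_a$ are then $O(\rho)$ in every $C^k$ norm on $[-3,3]^3$.

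Let $e_1,e_2,\dots$ be the functions $1,\cos s,\sin s,\cos2s,\sin 2s,\dots$. For $i<j$ define, on $Q=[-3,3]^2$,
$$X^{ij}_0=(1+\mathcal V_{ij})^{-1}B_{ij},\qquad X^{ij}_m=(1+\mathcal V_{ij})^{-1}\mathcal L_{ij}(e_m\otimes e_m,e_m\otimes e_m)\quad(m\ge1).$$
The function $\mathcal L_{ij}(e_m\otimes e_m,e_m\otimes e_m)$ is the second line of (12) with $y_i=y_j=e_m$. The derivative $\partial_s^a\partial_t^b$ of its first product is $O(\rho m^a)$, because $t$-derivatives fall only on the kernels. The same derivative of its second product is $O(\rho m^b)$. So Lemma 2 gives
$$\|X^{ij}_m\|_{k,Q}\le A_k\,\rho\,m^k.$$
Here and below, $A_k$ is independent of $m$, of $B$ and of small $\rho$.

Fix $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-1,1]$. For a function $X$ on $Q$, let $\hat X(p,q)$ be the coefficient of $e_p(s)e_q(t)$ in the Fourier series of $\chi(s)\chi(t)X(s,t)$ on $[-\pi,\pi]^2$. Put
$$b_{pq}=\sum_{i<j}|\hat X_0^{ij}(p,q)|,\qquad d_{mpq}=\sum_{i<j}|\hat X^{ij}_m(p,q)|.$$
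The $b_{pq}$ decay faster than any power. Integrating by parts $k$ times in each variable of nonzero frequency gives
$$d_{mpq}\le A_k\,\rho\,m^k(pq)^{-k}\qquad\text{for every }k. \tag{17}$$

**Step 2: weights.** For a positive sequence $\mu$, put
$$F(\mu)=\sum_{p,q}\frac{b_{pq}+\sum_m\mu_m^2d_{mpq}}{\mu_p\mu_q}.$$
We claim that, for a small $\rho$ independent of $B$, some rapidly decreasing positive sequence satisfies $F(\mu)\le1$.

Start with $\mu_m=\Lambda m^{-5}$. By (17) with $k=7$, the $d$-terms contribute at most
$$A_7\,\rho\sum_{m,p,q} m^{-3}(pq)^{-2}.$$
Fix $\rho$ so that this is less than $1/2$. Then choose $\Lambda$ so large that the $b$-terms contribute less than $1/2$.

Now suppose that $F(\mu)<1$ and $\mu_m\asymp m^{-r}$ for an integer $r\ge5$. For $0<\delta\le1$ put $\mu^\delta_m=\mu_m/(1+\delta m)$. Uniformly in $\delta$, the terms of $F(\mu^\delta)$ are bounded by a constant times
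$$(pq)^{r+1}b_{pq}\qquad\text{and}\qquad(pq)^{r+1}m^{-2r}d_{mpq}.$$
The first bound is summable. By (17) with $k=r+3$, the second is $O(m^{3-r}(pq)^{-2})$, which is also summable. By dominated convergence, $F(\mu^\delta)<1$ for small $\delta$. Moreover $\mu_m^\delta\asymp m^{-r-1}$.

Iterate this step with $0<\delta_l\le2^{-l}$. The limit
$$\mu_m=\Lambda m^{-5}\prod_{l\ge1}(1+\delta_lm)^{-1}$$
is positive and rapidly decreasing. Fatou's lemma gives $F(\mu)\le1$.

**Step 3: a sum of squares.** The smooth functions
$$c_{ii}=\sum_m\mu_m^2\,e_m\otimes e_m,\qquad c_{ij}=X_0^{ij}-\sum_m\mu_m^2X^{ij}_m\quad(i<j)$$
solve (13). The numbers $\nu^{ij}_{pq}=|\hat c_{ij}(p,q)|/(\mu_p\mu_q)$ have total sum at most $F(\mu)\le1$.

Let $\psi^{ip}$ be the solution of (6) with datum $e_p$ on the $i$-th axis and zero data on the other axes. Take first the solutions
$$\sqrt{\nu^{ij}_{pq}}\ \big(\mu_p\psi^{ip}+\operatorname{sgn}\hat c_{ij}(p,q)\ \mu_q\psi^{jq}\big),\qquad i<j,\quad p,q\ge1.$$
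Let $\nu_{ip}\le1$ be the sum of the numbers $\nu$ over those members in which $\psi^{ip}$ occurs. Add the solutions
$$\sqrt{1-\nu_{ip}}\ \mu_p\psi^{ip},\qquad 1\le i\le n,\quad p\ge1.$$

The whole family is square-summable, by the rapid decay of $\mu$ and Lemma 3(a). Give every member the sign $+1$. The diagonal blocks of its axis kernel are then $c_{ii}$, and the blocks with $i<j$ are $\chi(s)\chi(t)c_{ij}(s,t)$.

So the axis kernel satisfies (13) on $(-1,1)^2$. Hence $\sum_\alpha\psi_i^\alpha\psi_j^\alpha=B_{ij}$ on $(-1,1)^n$. Undoing the rescaling proves Theorem D with $U'=(-\rho,\rho)^n$. ∎

**Proof of Corollary E.** (1) If the embedding exists, all its shape operators are diagonal. The Gauss equation then gives the condition on $R$.

Conversely, write the metric as $\sum H_i^2(du^i)^2$ and center the coordinates at the given point. By (9), the condition on $R$ is equivalent to (5). Lemma 1 and Steps 1–3 use only (5). They therefore give, on a box $U'$, a Ferapontov structure with this metric, with diagonal $W_\alpha$ and with all signs positive.

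We now follow the proof of Bonnet's theorem. On $TU'\oplus\ell^2$ define
$$\hat\nabla_X(Y,z)=\Big(\nabla_XY+\sum_\alpha z_\alpha W_\alpha X,\ \big(Xz_\alpha-\langle W_\alpha X,Y\rangle\big)_\alpha\Big).$$
By square-summability, the coefficients of this connection are smooth bounded operators. It preserves the inner product. It is flat by the Gauss and Codazzi equations and the commutativity of the $W_\alpha$.

Let $\Pi_u$ denote parallel transport from $u$ to $0$. The form $X\mapsto\Pi_u(X,0)$ is closed, because $\nabla$ is torsion-free and the $W_\alpha$ are self-adjoint. Its primitive $\mathbf r$ is an isometric immersion into the Hilbert space $T_0U'\oplus\ell^2$, and is an embedding near $0$. The fields $\Pi_u(0,z)$ with constant $z$ are parallel normal fields. Their shape operators are $-\sum z_\alpha W_\alpha$, which are diagonal.

(2) Apply this construction to a positive Tsarev metric. Let $h$ and $(f_\alpha)$ be given by Lemma 8 for the system (1). Near $(0,0)$, the map $(u,z)\mapsto\mathbf r(u)+\Pi_u(0,z)$ is a chart of the Hilbert space. In this chart put
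$$\mathcal H=h(u)+\sum_\alpha z_\alpha f_\alpha(u).$$
Along $z=0$ the gradient of $\mathcal H$ is $\Pi_u(\operatorname{grad}h,f)$. By (3), $\hat\nabla_X(\operatorname{grad}h,f)=(VX,0)$. Hence
$$\mathbf r(u)_t-\big(\operatorname{grad}\mathcal H(\mathbf r(u))\big)_x=d\mathbf r\,(u_t-Vu_x).$$
So $u$ solves (1) exactly when $\mathbf r(u)$ solves the gradient system. ∎

## 8. Proof of Proposition F

The only nonzero coefficient $a_{ij}$ is $a_{21}=-2/(1+u^1+u^2)$, so the system is semi-Hamiltonian. Write $s=u^1$ and $t=u^2$. Then $H_2=(1+t)^2(1+s+t)^{-2}$, and all other $H_i$ equal $1$. The only nonzero rotation coefficient is
$$\beta_{12}=-2(1+t)^2(1+s+t)^{-3}.$$

Suppose that the system is Hamiltonian for a structure with $m<\infty$ tensors $W_\alpha$. By Lemma 7, the metric is some $g_\varphi$ and the tensors come from solutions $\psi^\alpha$ of (6). Each $\psi_1^\alpha$ depends only on $s$. On the $(s,t)$-plane, Lemma 1 and (6) give
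$$\varphi_1(s)\,\partial_s\beta_{12}=-\tfrac12\varphi_1'(s)\beta_{12}-\sum_{\alpha=1}^m\epsilon_\alpha\psi_1^\alpha(s)\psi_2^\alpha,\qquad\partial_s\psi_2^\alpha=\psi_1^\alpha(s)\beta_{12}.$$

This is a linear system of $m+1$ ordinary differential equations in $s$ for $(\beta_{12},\psi_2^1,\dots,\psi_2^m)$. Its coefficients do not depend on $t$. As $t$ varies, the functions $s\mapsto(1+s+t)^{-3}$ must therefore span a space of dimension at most $m+1$. But they have distinct poles, so they are linearly independent on every interval. This is a contradiction. ∎

Theorems A and B hold on the whole box, whereas Theorem D is local. We do not know whether the signs can always be made equal on the whole box.
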